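\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}{Definition}
\newcommand\KG{{\rm KG}}
\newcommand\E{\mathbb{E}}
\newcommand\Var{{\rm Var}}

\title{On Stahl's conjecture for Kneser graphs of small chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stahl conjectured in 1976 that the $r^{\rm th}$ multichromatic number of the Kneser graph $\KG(2k+d,k)$ is $2r+\lceil r/k\rceil d$. This would describe exactly which Kneser graphs admit a homomorphism into which others. We prove the conjectured formula for $r=qk+m$ whenever $q\ge 0$ and $100\sqrt{kd}\le m\le k$. Thus for Kneser graphs of chromatic number $o(k)$ the conjecture holds for all but a vanishing proportion of the values of $r$. The cases known earlier make up a proportion of about $1/d$. The proof combines a greedy counting argument with an isoperimetric inequality on the discrete cube that is exact for half-cubes. It also shows that the required number of colors already appears in a single closed neighborhood.
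\end{abstract}

\section{Introduction}

An $r$-fold coloring of a graph $G$ gives every vertex a set of $r$ colors so that the sets at the two ends of each edge are disjoint. The fewest colors with which this can be done is the $r^{\rm th}$ multichromatic number $\chi_r(G)$, a parameter going back to Geller and Stahl \cite{GeSt, Stahl}. The Kneser graph $\KG(n,k)$ has the $k$-subsets of $[n]=\{1,\dots,n\}$ as vertices and the disjoint pairs as edges. So $\chi_k(G)\le n$ says that there is a homomorphism from $G$ to $\KG(n,k)$, written $G\to\KG(n,k)$. Throughout the paper we write $n=2k+d$ and assume $d\ge 1$.

\smallskip\noindent
{\bf Theorem} (Lov\'asz \cite{Lov}). $$\chi(\KG(2k+d,k))=d+2.$$

Suppose that all we know about a graph is that it has a $k$-fold coloring with $n$ colors. How many colors may an $r$-fold coloring of it require? Since homomorphisms compose, the answer is $\chi_r(\KG(n,k))$. Stahl \cite{Stahl} proved
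\begin{equation}\label{eq:upper}
\chi_r(\KG(2k+d,k))\le 2r+\left\lceil\frac rk\right\rceil d
\end{equation}
and conjectured that this cannot be improved.

\medskip\noindent
{\bf Conjecture} (Stahl \cite{Stahl}). {\it Equality holds in {\rm (\ref{eq:upper})} for all positive integers $k,d,r$. Equivalently,
$$\KG(2k+d,k)\to\KG(2r+d',r)\quad\hbox{if and only if}\quad r\le\left\lfloor\frac{d'}{d}\right\rfloor k.$$}

For background see Section 6.2 of \cite{HN}. Tardif and Zhu \cite{TZ} connected the conjecture to the chromatic number of graph products, and Hu and Li \cite{HL} recently applied partial results on it to list coloring.

Lov\'asz's theorem implies that $\chi_r(G)\ge\chi(G)+2(r-1)$ for every graph $G$ with an edge. Gujgiczer and Simonyi \cite{GuSi}, answering a question of Tardif, showed that this estimate is exact for the universal graphs $W(s,t)$ of $s$-wide colorings if $r\le s$. For Kneser graphs it settles the conjecture if $r\le k$, but it never yields more than $2r+d$. The other general estimate comes from the fractional chromatic number and reads
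\begin{equation}\label{eq:frac}
\chi_r(\KG(2k+d,k))\ge 2r+\frac rk\, d.
\end{equation}
So the problem is to show that the factor $r/k$ in (\ref{eq:frac}) may be rounded up.

Stahl \cite{Stahl, Stahl98} did this for $d=1$ and for $k\le 3$. He also showed that (\ref{eq:upper}) is never off by more than $k^2-3k+4$. The graph $\KG(10,4)$ was settled by Kincses, Makay, Mar\'oti, Oszt\'enyi and Z\'adori \cite{KMMOZ}. To describe the work closest to ours, write
$$r=qk+m,\qquad q\ge 0,\quad 1\le m\le k.$$
Van den Heuvel and Xu \cite{HX}, simplifying and slightly extending a theorem of Oszt\'enyi \cite{Osz}, proved the conjecture for $m\ge k-k/d$. This is essentially the range in which (\ref{eq:frac}) comes within $1$ of (\ref{eq:upper}), and it contains a proportion of about $1/d$ of the values of $m$. Our main result raises this proportion to $1-o(1)$ whenever $d=o(k)$.

\begin{thm}\label{thm:main}
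Let $k,d,m$ be positive integers with $100\sqrt{kd}\le m\le k$. Then for every integer $q\ge0$ and $r=qk+m$ we have
$$\chi_r(\KG(2k+d,k))=2r+(q+1)d.$$
\end{thm}

\noindent
We do not settle the conjecture in full. The theorem says nothing about $m<100\sqrt{kd}$, and so it is void if $d>10^{-4}k$. We have not tried to optimize the constant.

We deduce Theorem~\ref{thm:main} from a stronger statement in which the total number of colors is not restricted. As in the definition of the local chromatic number \cite{EFHKRS}, only the colors appearing on a vertex and its neighbors are counted.

\begin{thm}\label{thm:local}
Let $k,d,r\ge1$, $q\ge 0$ and $0\le b<d$ be integers. Assume that $\KG(2k+d,k)$ has an $r$-fold coloring in which every closed neighborhood contains at most $2r+qd+b$ colors. Then
$$r\le qk+100\,b\sqrt{k/d}.$$
\end{thm}

The idea of the proof is as follows. Exchanging the elements of two disjoint $k$-sets along a perfect matching gives a $k$-dimensional cube of $k$-sets, and each color occupies at most half of this cube. Because $b<d$, a greedy argument shows that the $k$ neighbors of a point of the cube together carry at most $qk+b$ colors that are missing from the point. This is where the rounding takes place. It gives an upper bound on the total vertex boundary of the color classes, and we confront it with an isoperimetric inequality.

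The inequality we need is of the type introduced by Talagrand \cite{Tal}. Since $q$ is arbitrary, it has to be exact for half-cubes. Inequalities with this property were proved by Kahn and Park \cite{KP} and, with the optimal exponent $1/2$, by Durcik, Ivanisvili, Roos and Xie \cite{DIRX}. To handle large $d$ we also need the contribution of a single boundary point to be bounded. We prove such a version, with an error term measured by noise sensitivity, as Proposition~\ref{prop:iso}.

\medskip\noindent
Section~\ref{sect:main} contains the proofs of the two theorems. It uses no earlier result apart from (\ref{eq:upper}). In Section~\ref{sect:rest} we draw consequences for the remaining values of $r$ and for homomorphisms between Kneser graphs, and we explain why the argument stops at $\sqrt k$.

\section{Proof of the main theorem}\label{sect:main}

Fix a coloring as in Theorem~\ref{thm:local} and let $c(S)$ denote the set of colors of the $k$-set $S$. We may assume $r\ge qk$, since otherwise there is nothing to prove. The $k$-subsets of a $(k+d)$-set $X$ are exactly the neighbors of the vertex $[n]\setminus X$, and they avoid its $r$ colors. Hence
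\begin{equation}\label{eq:local}
\Bigl|\bigcup_{S\subseteq X,\ |S|=k}c(S)\Bigr|\le r+qd+b\qquad\hbox{whenever } |X|=k+d.
\end{equation}

We first bound the average speed at which the colors change. The proof is a variant of Katona's interval argument \cite{Kat}.

\begin{lemma}\label{lem:dist}
We have $r\le qk+bk/d$. Furthermore, if $0\le j\le k$ and $(S,S')$ is a uniformly random pair of $k$-subsets of $[n]$ with $|S'\setminus S|=j$, then
$$\E|c(S')\setminus c(S)|\le qj+b\max\{1,j/d\}.$$
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_n$ be a uniformly random ordering of $[n]$, and let $S_i=\{a_{i+1},\dots,a_{i+k}\}$ for $0\le i\le k+d$. For $1\le i\le k+d$ put
$$\Delta_i=\E\bigl|c(S_i)\setminus (c(S_0)\cup\dots\cup c(S_{i-1}))\bigr|.$$
The sequence $(S_1,\dots,S_{i+1})$ has the same distribution as $(S_0,\dots,S_i)$. So omitting $c(S_0)$ from the definition of $\Delta_{i+1}$ shows that $\Delta_{i+1}\le\Delta_i$. By (\ref{eq:local}),
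\begin{equation}\label{eq:delta}
\Delta_1+\dots+\Delta_d\le qd+b.
\end{equation}
The set $S_{k+d}$ is disjoint from each of $S_0,\dots,S_d$, so none of its $r$ colors appears on them. Therefore $\Delta_{d+1}+\dots+\Delta_{d+k}\ge r$, and monotonicity gives $\Delta_i\ge r/k\ge q$ for all $i\le d$. Together with (\ref{eq:delta}) this yields $dr/k\le qd+b$, which is the first claim.

The pair $(S_0,S_j)$ is distributed as $(S,S')$, so the expectation in the second claim is at most $\Delta_1+\dots+\Delta_j$. If $j\le d$, then this sum is at most $qd+b-(d-j)q=qj+b$. If $j>d$, then by monotonicity it is at most $\frac jd(qd+b)$.
\end{proof}

The first claim of Lemma~\ref{lem:dist} proves Theorem~\ref{thm:local} when $k/d\le 10^4$. From now on we assume that
$$\delta:=d/k\le 10^{-4}.$$

Let $Q=\{-1,1\}^k$, with uniform probability measure $\mu$. For $x\in Q$ let $x^i$ be the point obtained from $x$ by changing the sign of coordinate $i$.

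\begin{defi}
For $F\subseteq Q$ and $x\in Q$ let
$$w_F(x)=\left\{\begin{array}{ll}|\{i\in[k]: x^i\in F\}|&\hbox{if $x\notin F$,}\\ 0&\hbox{if $x\in F$.}\end{array}\right.$$
\end{defi}

An ordering $a_1,\dots,a_n$ of $[n]$ assigns to each $x\in Q$ the $k$-set
$$S(x)=\{a_i: x_i=1\}\cup\{a_{k+i}: x_i=-1\}.$$
For a color $\gamma$ let $F_\gamma=\{x\in Q:\gamma\in c(S(x))\}$. The sets $S(x)$ and $S(-x)$ are disjoint, so $F_\gamma$ contains no antipodal pair. Every point has $r$ colors. Thus
\begin{equation}\label{eq:half}
\mu(F_\gamma)\le\frac12\quad\hbox{for all }\gamma,\qquad\quad \sum_\gamma\mu(F_\gamma)=r.
\end{equation}

The next lemma is the only place where the condition $b<d$ is used.

\begin{lemma}\label{lem:star}
For every ordering of $[n]$, every $x\in Q$ and every $p\in[\delta,1)$,
$$\sum_\gamma\left(1-(1-p)^{w_{F_\gamma}(x)}\right)\le qpk+b.$$
\end{lemma}

\begin{proof}
For $D\subseteq[k]$ let $N(D)=\bigcup_{i\in D}c(S(x^i))\setminus c(S(x))$. We claim that
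\begin{equation}\label{eq:star}
|N(D)|\le q|D|+b\qquad\hbox{whenever } |D|\ge d.
\end{equation}
If $|D|=d$, then $S(x)$ and the sets $S(x^i)$, $i\in D$, lie in a common $(k+d)$-set, and (\ref{eq:star}) follows from (\ref{eq:local}).

If $D$ is larger, pick its elements one by one, always taking one that adds the most new colors to $N$. The numbers of added colors form a non-increasing sequence of integers. By the previous case the first $d$ terms sum to at most $qd+b<(q+1)d$. Hence the $d^{\rm th}$ term is at most $q$, and so are all later terms. This proves (\ref{eq:star}).

Let $\nu(j)$ be the average of $|N(D)|$ over the $j$-subsets $D$ of $[k]$. If $i_1,\dots,i_k$ is a uniformly random ordering of $[k]$, then
$$\nu(j)-\nu(j-1)=\E|N(\{i_1\})\setminus N(\{i_2,\dots,i_j\})|,$$
which is non-increasing in $j$. So the piecewise linear extension of $\nu$ to $[0,k]$ is concave. By (\ref{eq:star}) it satisfies $\nu(z)\le qz+b$ for $d\le z\le k$.

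Now let $D$ contain each element of $[k]$ independently with probability $p$. The sum in the lemma equals $\E|N(D)|=\E\,\nu(|D|)$. By Jensen's inequality and $pk\ge d$, this is at most $\nu(pk)\le qpk+b$.
\end{proof}

We will use an average of these inequalities over many values of $p$.

\begin{defi}
Let $p(u)=\max\{\delta,u^2/36\}$ for $0\le u\le 1$. For an integer $w\ge0$ let
$$\psi(w)=\int_0^1\frac{1-(1-p(u))^w}{p(u)}\,du=\int_0^1\sum_{j=0}^{w-1}(1-p(u))^j\,du.$$
\end{defi}

\noindent
Splitting the integral at $u=6\sqrt\delta$ shows that $\int_0^1du/p(u)\le 12/\sqrt\delta$. So dividing the inequality of Lemma~\ref{lem:star} by $p=p(u)$ and integrating, we get
\begin{equation}\label{eq:psisum}
\sum_\gamma\psi(w_{F_\gamma}(x))\le qk+\frac{12\,b}{\sqrt\delta}\qquad\hbox{for all }x\in Q.
\end{equation}

\begin{lemma}\label{lem:psi}
The function $\psi$ is increasing, $\psi(0)=0$, $\psi(1)=1$, and
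$$\psi(w)\ge\min\left\{\frac{15}{16}w,\ \pi\sqrt w\right\}\qquad\hbox{for } 2\le w\le1/\delta.$$
\end{lemma}

\begin{proof}
Only the last claim needs proof. We have $\int_0^1p(u)\,du\le\delta+\frac1{108}<\frac1{100}$. Using $(1-p)^j\ge1-jp$ we obtain
$$\psi(w)\ge w\left(1-\frac{w-1}{200}\right).$$
For $w\le13$ this is at least $0.94\,w>\frac{15}{16}w$. The function $1-\frac{w-1}{200}-\frac{\pi}{\sqrt w}$ is concave, and it is positive at $w=13$ and at $w=36$. So $\psi(w)\ge\pi\sqrt w$ for $13\le w\le36$.

Finally, let $36\le w\le1/\delta$. For $0\le u\le6/\sqrt w$ we have $p(u)\le1/w$, so the integrand is at least $w(1-(1-1/w)^w)\ge0.63\,w$. Hence $\psi(w)\ge3.78\sqrt w>\pi\sqrt w$.
\end{proof}

\medskip
We turn to the isoperimetric inequality, using standard notation from \cite{OD}. A function $g:Q\to\mathbb{R}$ has the expansion $g(x)=\sum_{A\subseteq[k]}\hat g(A)x_A$, where the monomials $x_A=\prod_{i\in A}x_i$ are orthonormal. For $0\le\theta\le1$ put
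$$T_\theta g(x)=\sum_A\theta^{|A|}\hat g(A)x_A=\E g(y),$$
where $y$ arises from $x$ by changing each sign independently with probability $(1-\theta)/2$. We write
$$\partial_ig(x)=g(x^i)-g(x),\qquad |\nabla g(x)|^2=\sum_{i=1}^k(\partial_ig(x))^2.$$
Note that $\partial_ix_A=-2x_A$ if $i\in A$, and $\partial_ix_A=0$ otherwise.

Part (i) of the next lemma is well known. Its use in isoperimetry and the constant $\pi/2$ that it leads to can be found in \cite{BL, IHV}, see also \cite{EKLM}. We include the short proof.

\begin{lemma}\label{lem:grad}
Let $g:Q\to[0,1]$, $x\in Q$ and $0<\theta<1$. Then

{\rm (i)} $|\nabla T_\theta g(x)|\le\theta/\sqrt{1-\theta^2}$,

{\rm (ii)} $\partial_iT_\theta g(x)+\partial_jT_\theta g(x)\le\theta(1+\theta)$ whenever $i\ne j$.
\end{lemma}

\begin{proof}
With $y$ as above, the random variables $\xi_i=(y_i-\theta x_i)/\sqrt{1-\theta^2}$ are orthonormal and have mean zero. Checking on the monomials, we see that
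$$\partial_iT_\theta g(x)=-\frac{2\theta x_i}{\sqrt{1-\theta^2}}\,\E[g(y)\xi_i].$$
Bessel's inequality gives $\sum_i(\E[g(y)\xi_i])^2\le\Var\, g(y)\le1/4$, and (i) follows.

For (ii), let $g_0,g_i,g_j,g_{ij}\in[0,1]$ be the conditional expectations of $g(y)$ given that, of the coordinates $i$ and $j$, none, only $i$, only $j$, or both were changed. Put $\alpha=(1+\theta)/2$ and $\beta=(1-\theta)/2$. Then
\begin{align*}
T_\theta g(x)&=\alpha^2g_0+\alpha\beta(g_i+g_j)+\beta^2g_{ij},\\
T_\theta g(x^i)&=\alpha^2g_i+\alpha\beta(g_0+g_{ij})+\beta^2g_j,
\end{align*}
and symmetrically for $x^j$. So the left hand side of (ii) equals
$$-2\alpha\theta g_0+\theta^2(g_i+g_j)+2\beta\theta g_{ij},$$
which is at most $2\theta^2+\theta(1-\theta)=\theta(1+\theta)$.
\end{proof}

For $F\subseteq Q$ let
$$\sigma(F)=\Pr[x\notin F,\ y\in F],$$
where $x$ is uniform in $Q$ and $y$ arises from $x$ by changing each sign independently with probability $\delta$.

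\begin{prop}\label{prop:iso}
If $0<\delta\le10^{-4}$ and $F\subseteq Q$ satisfies $\mu(F)\le1/2$, then
$$\mu(F)\le\E\,\psi(w_F)+\frac{51}{\sqrt\delta}\bigl(\sigma(F)-\delta\mu(F)\bigr).$$
\end{prop}

\noindent
For a half-cube $\{x:x_i=1\}$ the last term vanishes and equality holds. The first step of the proof, smoothing by noise and then truncating, is a device familiar from work on testing surface area, cf. Neeman \cite{Nee}.

\begin{proof}
Let $f$ be the indicator function of $F$ and let $\rho=1-2\delta$. Since $\mu(F)\le1/2$, we have $\mu(F)\le2\Var f$. Also
$$\sigma(F)=\E[(1-f)T_\rho f]=\sum_{A\ne\emptyset}\hat f(A)^2(1-\rho^{|A|}).$$
It follows that
\begin{equation}\label{eq:eta}
\eta:=\sum_{A\ne\emptyset}\hat f(A)^2(\rho-\rho^{|A|})=\sigma(F)-2\delta\Var f\le\sigma(F)-\delta\mu(F).
\end{equation}

\smallskip
First we replace $f$ by a function of bounded gradient. Let
$$g=\min\{1,\max\{0,\,2T_\rho f-1/2\}\},\qquad B=\{x:|f(x)-T_\rho f(x)|>1/4\}.$$
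Then $g$ has values in $[0,1]$ and $g=f$ outside $B$. We have $|\partial_ig|\le2|\partial_iT_\rho f|$ and $1-\rho^2=2\delta(1+\rho)\ge4\delta\rho^2$. So Lemma~\ref{lem:grad}(i) gives
\begin{equation}\label{eq:gradg}
|\nabla g(x)|^2\le1/\delta\qquad\hbox{for all }x\in Q.
\end{equation}
To estimate the size of $B$, consider
$$R=f-T_\rho f-2\delta(f-\mu(F))=\sum_{A\ne\emptyset}(\rho-\rho^{|A|})\hat f(A)x_A.$$
The first expression shows that $|R|>1/4-2\delta\ge0.2498$ on $B$. The second shows that $\E R^2\le\eta$, because $0\le\rho-\rho^{|A|}\le1$. Hence
\begin{equation}\label{eq:B}
\mu(B)\le16.1\,\eta.
\end{equation}
For independent uniform points $x,x'$ we have $2\Var f=\E(f(x)-f(x'))^2$, and the same holds for $g$. The two squares lie in $[0,1]$ and they agree unless $x$ or $x'$ is in $B$. Therefore
\begin{equation}\label{eq:var}
\mu(F)\le2\Var f\le2\Var g+2\mu(B).
\end{equation}

\smallskip
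Next we bound $\Var g$ by a sum over the edges of the cube. Let
$$h(x)=\sum_{A\ne\emptyset}\frac{\hat g(A)}{|A|}x_A,\qquad\hbox{so that}\qquad\partial_ih=\int_0^1\partial_iT_\theta g\,\frac{d\theta}{\theta}.$$
Integrating the two parts of Lemma~\ref{lem:grad}, we get that for all $x$ and all $i\ne j$
\begin{equation}\label{eq:gradh}
|\nabla h(x)|\le\frac\pi2,\qquad\quad\partial_ih(x)+\partial_jh(x)\le\frac32.
\end{equation}
Give the edge $e=\{x,x^i\}$ the weight
$$\lambda(e)=2\,\partial_ig(x)\,\partial_ih(x)-(\partial_ih(x))^2.$$
This does not depend on which endpoint is called $x$. Each edge has two endpoints, so by orthonormality
\begin{equation}\label{eq:lambda}
2^{-k}\sum_e\lambda(e)=2\sum_{A\ne\emptyset}\hat g(A)^2\left(2-\frac1{|A|}\right)\ge2\Var g.
\end{equation}

\smallskip
We now estimate the weights from above, distinguishing three kinds of edges.

i) The edges with an endpoint in $B$ have total weight at most
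$$\sum_{x\in B}2\,|\nabla g(x)|\,|\nabla h(x)|\le\frac{\pi}{\sqrt\delta}\,|B|,$$
by the Cauchy--Schwarz inequality, (\ref{eq:gradg}) and (\ref{eq:gradh}).

ii) If an edge avoids $B$ and $f$ is constant on it, then $g$ is also constant on it, so its weight is at most $0$.

iii) Each remaining edge avoids $B$ and has exactly one endpoint outside $F$. Assign it to that endpoint. Fix $x$, let $I$ be the set of directions of the edges assigned to $x$, and put $w=|I|$ and $v_i=\partial_ih(x)$. Clearly $w\le w_F(x)$. For $i\in I$ we have $\partial_ig(x)=1$, so $w\le1/\delta$ by (\ref{eq:gradg}), and the total weight assigned to $x$ is
$$L=\sum_{i\in I}(2v_i-v_i^2).$$
If $w\le1$, then $L\le w=\psi(w)$. Suppose that $w\ge2$. Averaging the second inequality of (\ref{eq:gradh}) over the pairs in $I$ shows that the mean of the $v_i$, $i\in I$, is at most $3/4$. The function $2v-v^2$ is concave, and it is increasing for $v\le1$, so $L\le\frac{15}{16}w$. The first inequality of (\ref{eq:gradh}) gives $L\le2\sum_{i\in I}v_i\le\pi\sqrt w$. By Lemma~\ref{lem:psi} we have $L\le\psi(w)\le\psi(w_F(x))$ in all cases.

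\smallskip
Combining i)--iii) with (\ref{eq:var}) and (\ref{eq:lambda}) we obtain
$$\mu(F)\le\E\,\psi(w_F)+\left(\frac{\pi}{\sqrt\delta}+2\right)\mu(B).$$
Since $2\le0.02/\sqrt\delta$ and $16.1(\pi+0.02)<51$, the statement follows from (\ref{eq:B}) and (\ref{eq:eta}).
\end{proof}

\medskip\noindent
{\bf Proof of Theorem~\ref{thm:local}.}
Recall that we may assume $r\ge qk$ and $\delta=d/k\le10^{-4}$. Fix an ordering of $[n]$, apply Proposition~\ref{prop:iso} to each $F_\gamma$, and add the inequalities. By (\ref{eq:half}), (\ref{eq:psisum}) and $\delta r\ge qd$ we get
\begin{equation}\label{eq:sum}
r\le qk+\frac{12\,b}{\sqrt\delta}+\frac{51}{\sqrt\delta}\Bigl(\sum_\gamma\sigma(F_\gamma)-qd\Bigr).
\end{equation}
With $x$ and $y$ as in the definition of $\sigma$,
$$\sum_\gamma\sigma(F_\gamma)=\E|c(S(y))\setminus c(S(x))|.$$
Let $J$ be the number of coordinates in which $x$ and $y$ differ. It is binomially distributed with mean $d$ and variance at most $d$, so
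$$\E\max\{1,J/d\}=1+\frac{\E|J-d|}{2d}\le1+\frac1{2\sqrt d}\le\frac32.$$
Now choose the ordering uniformly at random, independently of $x$ and $y$. Given $x$ and $y$, the pair $(S(x),S(y))$ is uniform among the pairs $(S,S')$ of $k$-sets with $|S'\setminus S|=J$. So by Lemma~\ref{lem:dist} the average of $\sum_\gamma\sigma(F_\gamma)$ over the orderings is at most $qd+\frac32b$. Averaging (\ref{eq:sum}) therefore gives
$$r\le qk+\frac{(12+76.5)\,b}{\sqrt\delta}\le qk+100\,b\sqrt{k/d},$$
as required.
\hfill$\Box$

\bigskip\noindent
{\bf Proof of Theorem~\ref{thm:main}.}
The upper bound is (\ref{eq:upper}). If there were an $r$-fold coloring with at most $2r+(q+1)d-1$ colors, then Theorem~\ref{thm:local} would apply with $b=d-1$. It would give $m\le100(d-1)\sqrt{k/d}<100\sqrt{kd}$, contrary to the assumption.
\hfill$\Box$

\section{On the remaining multichromatic numbers of $\KG(n,k)$}\label{sect:rest}

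Theorem~\ref{thm:local} also gives information below the threshold of Theorem~\ref{thm:main}. There it replaces the term $md/k$ of the fractional bound (\ref{eq:frac}) by a term of order $m\sqrt{d/k}$.

\begin{cor}\label{cor:all}
If $r=qk+m$ with $q\ge0$ and $1\le m\le k$, then
$$\chi_r(\KG(2k+d,k))\ge2r+qd+\min\left\{d,\ \left\lceil\frac{m}{100}\sqrt{\frac dk}\,\right\rceil\right\}.$$
Moreover, in every $r$-fold coloring some closed neighborhood contains at least this many colors.
\end{cor}

\begin{proof}
Let $b$ be one less than the minimum in the statement. Then $0\le b<d$ and $100\,b\sqrt{k/d}<m$. By Theorem~\ref{thm:local}, some closed neighborhood contains more than $2r+qd+b$ colors.
\end{proof}

In terms of homomorphisms we get an asymptotic form of the conjecture, with an error term that does not depend on the target graph.

\begin{cor}\label{cor:hom}
Let $d'\ge d$, and let $r^*$ be the largest $r$ for which $\KG(2k+d,k)\to\KG(2r+d',r)$. Then
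$$\left\lfloor\frac{d'}d\right\rfloor k\ \le\ r^*\ <\ \left\lfloor\frac{d'}d\right\rfloor k+100\sqrt{kd}.$$
In particular, if $d=o(k)$, then $r^*/k=\lfloor d'/d\rfloor+o(1)$ uniformly in $d'$.
\end{cor}

\begin{proof}
Write $d'=qd+b$ with $0\le b<d$. The lower bound follows from (\ref{eq:upper}) with $r=qk$, and the upper bound follows from Theorem~\ref{thm:local}.
\end{proof}

For example, the conjecture says that the $4$-chromatic Kneser graph $\KG(2k+2,k)$ maps to the $5$-chromatic one $\KG(2r+3,r)$ only if $r\le k$. The results of \cite{HX, Osz} give $r<3k/2$, while Theorem~\ref{thm:local} gives $r<k+71\sqrt k$.

\medskip\noindent
{\it Remark.}
After passing to the cube we used only three facts about the sets $F_\gamma$: the measure conditions (\ref{eq:half}), the bound (\ref{eq:star}), and the bound of Lemma~\ref{lem:dist} on the number of new colors at distance $j$. These facts alone cannot give an error term of smaller order than $\sqrt k$, even for $d=2$ and $b=1$.

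To see this, let $m=\lfloor\sqrt k/6\rfloor$ and $\ell(x)=\lfloor|\{i:x_i=1\}|/3\rfloor$. Take $q$ copies of each of the $2k$ half-cubes, together with the sets
$$\{x\in Q: a\le\ell(x)<a+m\},\qquad a\in\mathbb{Z}.$$
Every level of the cube has measure at most $1/\sqrt k$, so all these sets have measure at most $1/2$. Each point lies in exactly $qk+m$ of them. On the neighbors of $x$ the function $\ell$ takes at most one value other than $\ell(x)$, and this value is $\ell(x)\pm1$. So (\ref{eq:star}) holds with $b=1$. Finally, changing $j$ coordinates adds at most $qj+\lceil j/3\rceil\le qj+\max\{1,j/2\}$ new sets.

This system does not come from a coloring of a Kneser graph, since for large $k$ some of its sets contain antipodal pairs.
\hfill$\Diamond$

\medskip\noindent
The values $m<100\sqrt{kd}$ remain open in general. For $q=0$ they are covered by Lov\'asz's theorem, whose proof makes full use of the absence of antipodal pairs. We used this property only to bound the measure of a color class. It would be interesting to combine the two methods. A natural first case is whether $\KG(2k+2,k)\to\KG(2k+5,k+1)$ can hold for some $k$.

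\begin{thebibliography}{99}

\bibitem{BL} L. Ben Efraim, F. Lust-Piquard, Poincar\'e type inequalities on the discrete cube and in the CAR algebra, {\it Probab. Theory Related Fields} 141 (2008).

\bibitem{DIRX} P. Durcik, P. Ivanisvili, J. Roos, X. Xie, Sharp isoperimetric inequalities on the Hamming cube II: The critical exponent, arXiv:2602.20462.

\bibitem{EKLM} R. Eldan, G. Kindler, N. Lifshitz, D. Minzer, Isoperimetric inequalities made simpler, arXiv:2204.06686.

\bibitem{EFHKRS} P. Erd\H{o}s, Z. F\"uredi, A. Hajnal, P. Komj\'ath, V. R\"odl, \'A. Seress, Coloring graphs with locally few colors, {\it Discrete Math.} 59 (1986).

\bibitem{GeSt} D. Geller, S. Stahl, The chromatic number and other functions of the lexicographic product, {\it J. Combin. Theory Ser. B} 19 (1975).

\bibitem{GuSi} A. Gujgiczer, G. Simonyi, On multichromatic numbers of widely colorable graphs, arXiv:2102.03120.

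\bibitem{HN} P. Hell, J. Ne\v{s}et\v{r}il, {\it Graphs and Homomorphisms}, Oxford University Press, 2004.

\bibitem{HX} J. van den Heuvel, X. Xu, Multi-colouring of Kneser graphs: Notes on Stahl's conjecture, arXiv:2407.05730.

\bibitem{HL} X. Hu, J. Li, Counterexamples to relaxed multiplication in list coloring, arXiv:2611.03151.

\bibitem{IHV} P. Ivanisvili, R. van Handel, A. Volberg, Rademacher type and Enflo type coincide, {\it Ann. of Math.} 192 (2020).

\bibitem{KP} J. Kahn, J. Park, An isoperimetric inequality for the Hamming cube and some consequences, arXiv:1909.04274.

\bibitem{Kat} G. O. H. Katona, A simple proof of the Erd\H{o}s--Chao Ko--Rado theorem, {\it J. Combin. Theory Ser. B} 13 (1972).

\bibitem{KMMOZ} J. Kincses, G. Makay, M. Mar\'oti, J. Oszt\'enyi, L. Z\'adori, A special case of the Stahl conjecture, {\it European J. Combin.} 34 (2013).

\bibitem{Lov} L. Lov\'asz, Kneser's conjecture, chromatic number, and homotopy, {\it J. Combin. Theory Ser. A} 25 (1978).

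\bibitem{Nee} J. Neeman, Testing surface area with arbitrary accuracy, in: {\it Proc. 46th ACM Symposium on Theory of Computing}, 2014.

\bibitem{OD} R. O'Donnell, {\it Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{Osz} J. Oszt\'enyi, Proof of Stahl's conjecture in some new cases, {\it Discrete Appl. Math.} (2020).

\bibitem{Stahl} S. Stahl, $n$-tuple colorings and associated graphs, {\it J. Combin. Theory Ser. B} 20 (1976).

\bibitem{Stahl98} S. Stahl, The multichromatic numbers of some Kneser graphs, {\it Discrete Math.} 185 (1998).

\bibitem{Tal} M. Talagrand, Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and Margulis' graph connectivity theorem, {\it Geom. Funct. Anal.} 3 (1993).

\bibitem{TZ} C. Tardif, X. Zhu, A note on Hedetniemi's conjecture, Stahl's conjecture and the Poljak--R\"odl function, arXiv:1906.03748.

\end{thebibliography}

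\end{document}
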